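# Corrected cavity equations are polynomially faster than simulated annealing on random regular graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph neural network built on the min-sum algorithm was recently found to tie with simulated annealing, at equal cost, on Ising ground-state problems. We prove that the tie can be broken for MaxCut and the $\pm1$ spin glass on random regular graphs of large degree. An explicit, untrained correction of the min-sum equations comes within $2/(T+2)$ of the Parisi energy after $T$ layers. Our main result is that $t$ sweeps of annealing leave a residual energy of at least $t^{-\alpha}$, for an absolute constant $\alpha<1$, even if the cooling schedule is tuned to $t$. Hence $O(t^\alpha)$ layers beat $t$ sweeps. The results are asymptotic in the degree and do not cover degree three.

## I. Introduction

Many hard optimization problems ask for the ground state of an Ising model, and statistical physics offers two families of heuristics for them. Simulated annealing flips spins at a falling temperature [1]. The min-sum algorithm, or energetic cavity method, passes messages that would be exact on a tree [2].

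Neural networks are a newer option, but early versions lost to simple baselines [3,4]. Bacchus George and Cantwell [5] did much better by adding a learned correction to min-sum. Their network roughly matched annealing at equal cost. This leaves two questions. Can a correction be written down from first principles? And can it do better than a tie?

At large degree, much is known about message passing. The maximum cut of a random regular graph is governed by the Parisi energy of the Sherrington-Kirkpatrick (SK) model [6]. Incremental message passing approaches that energy on the SK model [7,8] and on locally tree-like regular graphs [9], under a hypothesis that has since been proved [10]. On the SK model, $O(1/\varepsilon)$ matrix-vector products give accuracy $\varepsilon$ [11].

Less is known about annealing. Its dynamical mean-field equations are understood [12,13], but we know of no bound on their long-time behavior that separates annealing from message passing.

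We answer both questions at large degree. Two changes to min-sum, a softened sign function and a reinforcement term, give error $2/(T+2)$. This part adapts Refs. [9,11]. The new part is a proof that annealing converges polynomially more slowly, whatever the cooling schedule. We report no experiments.

## II. Problem and model setup

Take a random $d$-regular graph on $n$ nodes, with couplings $J_{ij}=\pm1$ on its edges and
$$H(\boldsymbol\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j .$$
MaxCut has every $J_{ij}=-1$, and the binary spin glass has random signs. We score an algorithm by
$$\mathcal E=\lim_{n\to\infty}\frac{\mathbb E[-H(\boldsymbol\sigma)]}{n\sqrt d}.$$
For MaxCut, the best possible score tends to the Parisi energy $P_*\approx0.763$ as $d\to\infty$ [6].

Both algorithms below are local, so $\mathcal E$ can be computed on the infinite tree. There, a change of sign of some spins makes every $J_{ij}=+1$. Also $H/n$ converges in probability, so keeping the best of a fixed number of runs does not change the score.

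### A. Simulated annealing

Write $h_i=d^{-1/2}\sum_jJ_{ij}\sigma_j$ for the local field. Annealing starts from uniformly random spins and runs for times $0\le r\le t$. Spin $i$ flips at rate $a(\beta(r)\sigma_ih_i)$, where
$$a(x)=\min(1,e^{-2x})\quad\text{or}\quad a(x)=\frac1{1+e^{2x}}$$
for the Metropolis or heat-bath rule. Both rules are nonincreasing and satisfy
$$a(x)=e^{-2x}a(-x),\qquad a\le1,\qquad |(\log a)'|\le2 .$$
A unit of time is a sweep of $n$ attempted flips. A *cooling schedule* is any nondecreasing function $\beta(r)\ge0$.

### B. The Parisi solution as a baseline

Let $\gamma$ be the zero-temperature Parisi order parameter, a nonnegative, nondecreasing, integrable function on $[0,1)$. Let $\Phi$ solve
$$\Phi_q+\tfrac12\left(\Phi_{xx}+\gamma(q)\Phi_x^2\right)=0,\qquad \Phi(1,x)=|x|.$$
Then $P_*=\Phi(0,0)-\frac12\int_0^1q\gamma(q)\,dq$ [14]. We use the following facts from Ref. [10], Theorem 1.3 and Sec. 3.1.

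- The function $\gamma$ is continuous, and positive on $(0,1)$.
- The function $\Phi$ is even and 1-Lipschitz in $x$, with $\Phi_{xx}>0$. Its $x$-derivatives are continuous and bounded when $q$ is bounded away from 1.
- The *Parisi diffusion* $dX_q=\gamma\Phi_x(q,X_q)\,dq+dB_q$, with $X_0=0$, satisfies $\mathbb E\,\Phi_x(q,X_q)^2=q$ for all $q<1$.

One identity serves for both algorithms. It is the verification argument of Refs. [8,14] with the remainder kept. Let $B$ be a Brownian motion and $L$ an adapted process with $\mathbb EL_q^2\le1$. Set
$$X_q=B_q+\int_0^q\gamma(y)L_y\,dy,\qquad Y_q=\Phi_x(q,X_q).$$
Itô's formula gives
$$d\Phi(q,X_q)=\tfrac12\gamma\left[L^2-(Y-L)^2\right]dq+Y\,dB,\qquad dY=\Phi_{xx}\,dB+\gamma\Phi_{xx}(L-Y)\,dq. \tag{1}$$
Suppose $\sigma\in[-1,1]$ satisfies $\mathbb E[\sigma L_q]=\mathbb EL_q^2$. Then $\mathbb E[\sigma X_1]=\mathbb E[\sigma B_1]+\int\gamma\,\mathbb EL^2$. Computing $\mathbb E|X_1|$ from Eq. (1) and subtracting,
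$$P_*-\mathbb E[\sigma B_1]=\frac12\int_0^1\gamma(q)\rho(q)\,dq+\mathbb E\left[|X_1|-\sigma X_1\right], \tag{2}$$
where
$$\rho(q)=\mathbb E(Y_q-L_q)^2+\mathbb EL_q^2-q .$$

For the Parisi diffusion take $L=Y$ and $\sigma=Y_1$. Then $Y$ is a martingale, $Y_1X_1=|X_1|$, and the right side of Eq. (2) vanishes. Hence
$$\int_0^1\mathbb E\,\Phi_{xx}(q,X_q)\,dq=P_*,\qquad \mathbb E\,\Phi_{xx}(q,X_q)^2=1 . \tag{3}$$

### C. Results

**Theorem 1.** For every $T\ge1$, $T$ layers of the equations in Sec. III achieve
$$\lim_{d\to\infty}\mathcal E\ \ge\ P_*-\frac2{T+2}.$$

**Theorem 2.** There are absolute constants $\alpha<1$ and $t_0$ with the following property. For either flip rule, every $t\ge t_0$ and every $\beta_{\max}<\infty$, annealing for $t$ sweeps has
$$\limsup_{d\to\infty}\ \sup_\beta\ \mathcal E\ \le\ P_*-t^{-\alpha}.$$
The supremum is over all cooling schedules bounded by $\beta_{\max}$.

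A layer, like a sweep, passes once over the edges. So at large enough degree, **$\lceil2t^\alpha\rceil$ layers find strictly lower energies than $t$ sweeps under every such schedule.**

## III. Corrected min-sum equations

### A. The equations

In the notation of Ref. [5], min-sum reads
$$\mu_{i\leftarrow j}=\phi(J_{ij},\nu_{i\leftarrow j}),\qquad \nu_{i\leftarrow j}=\sum_{l\in\partial_j\setminus i}\mu_{j\leftarrow l}.$$
At large degree the fields are large, so $\phi(J,\nu)$ is nearly always $J\,\mathrm{sign}(\nu)$. We rescale by $\sqrt d$, replace the sign by $\Phi_x$, and let each field reinforce itself.

Put $\delta=1/(T+2)$ and $q_k=k\delta$. Each node $j$ draws $z_j\sim\mathcal N(0,\delta)$ and independent Brownian bridges $\omega_j^{(k)}$ on $[q_{k-1},q_k]$. Define $\Psi_j^{(k)}(\nu,z)=x(q_k)$, where
$$x(q)=\nu+\frac{q-q_{k-1}}\delta\,z+\omega_j^{(k)}(q)+\int_{q_{k-1}}^q\gamma(y)\Phi_x(y,x(y))\,dy .$$
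Filling in the path between two messages with independent noise is the device of Ref. [11].

Start from $\mu^{(0)}=0$ and $\nu^{(1)}_{i\leftarrow j}=\Psi_j^{(1)}(0,z_j)$. For $k=1,\dots,T$, set
$$\begin{aligned}
\mu^{(k)}_{i\leftarrow j}&=d^{-1/2}J_{ij}\,\Phi_x\big(q_k,\nu^{(k)}_{i\leftarrow j}\big),\\
\nu^{(k+1)}_{i\leftarrow j}&=\Psi_j^{(k+1)}\Big(\nu^{(k)}_{i\leftarrow j},\ \sum_{l\in\partial_j\setminus i}\big(\mu^{(k)}_{j\leftarrow l}-\mu^{(k-1)}_{j\leftarrow l}\big)\Big).
\end{aligned} \tag{4}$$
Define $\nu_j^{(k)}$ in the same way, summing over all neighbors. Finally, draw the spins independently with means $x_j=\Phi_x(q_{T+1},\nu_j^{(T+1)})$.

The increments telescope. Each cavity field is the seed $z_j$, plus the usual sum of messages, plus an accumulated reinforcement $\int\gamma\Phi_x$.

The maps $\Psi$ do not depend on the graph. For fixed $T$ and $d$ they can be replaced by finite tables with arbitrarily small loss. A layer then costs a constant number of operations per edge.

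### B. Energy after $T$ layers

Work on the tree with $J=+1$. Call the second arguments of $\Psi^{(1)},\dots,\Psi^{(T+1)}$ the *inputs* of a cavity field, and let $\Delta^{(k)}=\sqrt d\,(\mu^{(k)}-\mu^{(k-1)})$.

Input $k+1$ is a normalized sum of $d-1$ independent copies of $\Delta^{(k)}$. These are bounded, and have mean zero by symmetry. Suppose the first $k$ inputs converge to independent $\mathcal N(0,\delta)$ variables. Together with the bridges they form a Brownian motion, so $\nu^{(k)}$ converges to the Parisi diffusion at $q_k$.

The limits of the $\Delta^{(l)}$, $l\le k$, are then martingale increments of variance $\delta$. By the central limit theorem, the first $k+1$ inputs converge to independent $\mathcal N(0,\delta)$ variables. By induction this holds for all inputs.

The output $x_j$ is a function $F$ of its inputs and bridges, with bounded first and second derivatives in the inputs. Deleting an edge $ij$ leaves two independent halves, with outputs $x'$ of mean zero. Restoring it shifts input $k+1$ at each end by $d^{-1/2}\Delta^{(k)}$ from the other end. Taylor's formula gives
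$$\mathbb E[x_ix_j]=\frac2{\sqrt d}\sum_{k=1}^T\mathbb E[\partial_{k+1}F]\;\mathbb E[x'\Delta^{(k)}]+O(1/d).$$
We have $\mathcal E=\frac12\sqrt d\,\mathbb E[x_ix_j]$ and $\mathbb E[x'\Delta^{(k)}]\to\delta$. Gaussian integration by parts and Eq. (3) now give
$$\lim_{d\to\infty}\mathcal E=\mathbb E\big[Y_{1-\delta}(B_{1-\delta}-B_\delta)\big]=\int_\delta^{1-\delta}\mathbb E\,\Phi_{xx}\,dq\ \ge\ P_*-2\delta .$$
This proves Theorem 1.

## IV. Simulated annealing

The plan is as follows. To end near $P_*$, a spin's history must track a Brownian signal closely. Since annealing is nearly reversible on short time scales, close tracking forces the spin to respond to its field with a gain above one. Such a gain would amplify thermal noise without limit.

### A. Reduction to a single spin

Fix $t$ and cooling schedules $\beta_d\le\beta_{\max}$. Along a subsequence of degrees, $\beta_d\to\beta$ almost everywhere, and the spin and field of one node converge to the following process.

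There is a centered Gaussian process $g$ and a bounded kernel $R\ge0$. The spin starts uniformly at random, independently of $g$, and flips at rate $a(\beta\sigma h)$, where
$$h(r)=g(r)+\int_0^rR(r,r')\sigma(r')\,dr'. \tag{5}$$
Appendix A proves this, together with two properties.

**(P1)** The processes $g$ and $\sigma$ have the same covariance $C\ge0$. The score at time $r$ converges to $e(r)=\mathbb E[\sigma(r)g(r)]\in[0,1]$, and $e'=-2\,\mathbb E[\sigma h\,a(\beta\sigma h)]$.

**(P2)** The density of $h(r)$ is at most $(2\pi)^{-1/2}<0.4$.

Write $\|\cdot\|$ for the $L^2$ norm. By (P1), the map $\sigma(r)\mapsto g(r)$ extends to a linear isometry. For square-integrable $f$, let $g[f]$ be the image of the projection of $f$ onto the closed span of the $\sigma(r)$. Then
$$\mathbb E\big[g(r)\,g[f]\big]=\mathbb E[\sigma(r)f],\qquad \|g[f]\|\le\|f\|.$$

Next we define the response. Let $M$ be the number of flips minus the integrated flip rate, and put
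$$dS=\beta\sigma\,(\log a)'(\beta\sigma h)\,dM,$$
with $\sigma$ taken just before the flip. When $g$ is shifted in the direction of a function $K$, the log-likelihood of the spin's path has derivative $S[K]=\int K\,dS$. This is a martingale given $g$, and $\|S[K]\|^2\le4\int\beta^2K^2$.

Call $w$ *known at time $s$* if it is a bounded function of $g$ and $\sigma$ on $[0,s]$ and of independent auxiliary randomness. For $s<r'<r$ define
$$C_w(r,r')=\mathbb E[w\sigma(r)\sigma(r')],\qquad N_w(r,r')\,dr'=\mathbb E[w\sigma(r)\,dS(r')].$$
Because $R\ge0$, raising $g$ can only raise $\sigma$. So $N_w\ge0$ whenever $w\ge0$.

Let $\xi$ be centered and jointly Gaussian with $g$, and independent of everything known at time $s$. Put $K(r)=\mathbb E[g(r)\xi]$. Gaussian integration by parts gives $\mathbb E[wF\xi]=\mathbb E[wF\,S[K]]$ for square-integrable functions $F$ of the spin's path. In particular,
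$$\mathbb E[w\sigma(r)\xi]=\int_s^rN_w(r,r')K(r')\,dr'. \tag{6}$$

Two more properties are proved in the appendices. The first bounds violations of the fluctuation-dissipation relation by entropy production, following the idea of Ref. [15].

**(P3)** Suppose $\beta\le b$ on $[0,s')$. For each $s<s'$ there is a function $\theta_s$ with $\int_s^{s'}\theta_s^2\le2(1+b)$ such that, for every $w$ known at time $s$ and $s<r'<r<s'$,
$$\big|\partial_r\mathbb E[w\sigma(r)]\big|\le\|w\|_\infty\theta_s(r),\qquad \big|N_w(r,r')-\beta(r')\partial_{r'}C_w(r,r')\big|\le b\|w\|_\infty\theta_s(r').$$
Both bounds hold almost everywhere.

The second concerns two clones, as in Ref. [16].

**(P4)** For each $s$ there is an exchangeable pair of copies $(g^1,\sigma^1)$ and $(g^2,\sigma^2)$ that agree up to time $s$. Their fields are jointly Gaussian, and given both fields each spin has its usual law. Moreover,
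$$\mathbb E[g^1(r)g^2(r')]=\mathbb E[\sigma^1(r)\sigma^2(r')]=Q(r,r'),\qquad D:=C-Q\ge0,$$
and $|\partial_rQ(r,r')|\le\theta_s(r)$ for $s<r<s'$.

### B. Residual energy as a tracking error

Let $\ell(r)$ be the best linear predictor of the final spin $\sigma(t)$ from its values up to time $r$. Put $p(r)=\mathbb E\,\ell(r)^2$. This function is nondecreasing and left-continuous, with $p(t)=1$. For $q<1$ define
$$r_q=\inf\{r:p(r)>q\},\qquad L_q=\lim_{r\downarrow r_q}\ell(r).$$
The process $L$ has orthogonal increments, and $\mathbb E[\sigma(t)L_q]=\mathbb EL_q^2\ge q$. Also $L_q$ is a function of the spin's path up to $r_q$, because the filtration of a jump process is right-continuous.

The process $g[\ell(r)]$ is a Gaussian martingale with variance $p(r)$. Set $B_{p(r)}=g[\ell(r)]$ and $B_0=0$, and fill any gaps with independent Brownian bridges. Then $B$ is a Brownian motion with $B_1=g(t)$.

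The increments of $B$ after $q$ are independent of $g$ on $[0,r_q)$, and hence of the spin's path up to $r_q$. So Eq. (2) applies with $\sigma=\sigma(t)$, and
$$P_*-e(t)\ \ge\ \tfrac12\gamma(\tfrac14)\int_{1/4}^{3/4}\rho(q)\,dq. \tag{7}$$

Since $\|X_q\|\le1+\int\gamma$, there are absolute constants $x_0,\lambda>0$ such that, for $\frac14\le q\le\frac34$,
$$\mathbb P(|X_q|>x_0)\le\tfrac1{10},\qquad \Phi_{xx}(q,x)\ge\lambda\ \text{ for }|x|\le x_0. \tag{8}$$

### C. Cooling too early

Suppose $\beta>b$ throughout $[r_{1/2},t]$, with $1\le b\le\sqrt t$. We show that the spin then flips too rarely to track $Y$.

Write $x=\sigma h$, with positive and negative parts $x_\pm$. By (P2), $\mathbb E[x_+a]\le0.2/b^2$. The energy balance in (P1) then gives $\int\mathbb E[x_-a]\,dr\le\frac12+0.2t/b^2$ over this period. Moreover,
$$\mathbb Ea\le\mathbb Ee^{-2b|h|}+\mathbb P(|h|\le1/b)+b\,\mathbb E[x_-a].$$
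So the expected number of flips is at most $1.4t/b+b/2\le2t/b$.

Put $\Delta=b/(40t)$. For $q\in[\frac12+\Delta,\frac34]$, let $A_q$ be the event of a flip in $(r_{q-\Delta},r_q]$. A given flip belongs to these intervals for a set of $q$ of measure at most $\Delta$. Hence $\int\mathbb P(A_q)\,dq\le\frac1{20}$.

Outside $A_q$, both $L_q$ and $\int_0^q\gamma L$ equal values that were already determined at $q-\Delta$. If also $|X_q|\le x_0$ and $|Y_q-L_q|\le\lambda\sqrt\Delta/10$, then Eq. (8) confines $B_q-B_{q-\Delta}$ to a predetermined interval of length $\sqrt\Delta/5$. This has probability at most $0.08$.

Therefore $|Y_q-L_q|>\lambda\sqrt\Delta/10$ with probability at least $0.82-\mathbb P(A_q)$. Integrating over $q$,
$$\int_{1/2}^{3/4}\rho(q)\,dq\ \ge\ \frac{\lambda^2\Delta}{1000}=\frac{\lambda^2b}{40000\,t}. \tag{9}$$

### D. Short windows

From now on, suppose Theorem 2 is false. Then there is a sequence $t\to\infty$ of limiting processes with $P_*-e(t)\le t^{-1+o(1)}$. By Eqs. (7) and (9),
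$$\int_{1/4}^{3/4}\rho\le t^{-1+o(1)},\qquad \beta\le b=t^{o(1)}\ \text{ on }[0,r_{1/2}).$$

By averaging, choose $q_0\in[\frac14,\frac13]$ so that the interval $\mathcal I=[q_0+t^{-1/2},\,q_0+2t^{-1/2}]$ has two properties:

- Both $\rho(q_0)$ and the mean of $\rho$ over $\mathcal I$ are at most $t^{-1+o(1)}$.
- The times $r_q$, $q\in\mathcal I$, span $O(\sqrt t)$ sweeps.

Let $s_0$ be the first of these times. We have $s_0>r_{q_0}$, since otherwise $\rho(q_0)\ge t^{-1/2}$. Define
$$\tau_1=t^{1/200},\quad \tau_2=\tau_1^5,\quad \tau_3=\tau_2^3,\qquad u=\Phi_{xx}(q_0,X_{q_0}),\quad w=u+\tau_1^{-1/2}.$$
The weight $w$ is known at time $s_0$. It is bounded by an absolute constant, and $\mathbb Eu\ge0.9\lambda$. Write $\langle x,y\rangle_w=\mathbb E[wxy]$, with norm $\|\cdot\|_w$.

A *window of size $\tau$* is an interval $[q,q+\tau/t]\subset\mathcal I$, which we identify with the times $[r_q,r_{q+\tau/t}]$. For a window $I$, let $\bar\sigma_I$ be the average of $\sigma(r_q)$ over $q\in I$. Windows are placed uniformly at random, and smaller windows uniformly inside larger ones.

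We use three conventions for quantities that depend on this placement.

- $Z\lesssim Z'$ means that for each $\eta>0$ there is $c>0$ with $\mathbb P(Z>t^\eta Z')\le t^{-c}$ for large $t$.
- $Z$ is *negligible*, written "neg", if $|Z|\lesssim t^{-c}$ for some $c>0$.
- $Z\ge0$ is *substantial* if $1\lesssim Z$.

Markov's inequality gives $Z\lesssim\mathbb EZ$ for $Z\ge0$. A negligible quantity divided by a substantial one is negligible. Averaging over subwindows preserves both properties for quantities bounded by $t^{o(1)}$.

For example, a window of size $\tau$ lasts $\lesssim\tau$ sweeps, and $\beta$ varies on it by $\lesssim\tau t^{-1/2}$. By Cauchy-Schwarz, $\int\theta_{s_0}$ is at most $t^{1/4+o(1)}$ over $\mathcal I$, and hence $\lesssim\tau t^{-1/4}$ over the window.

Now take a window of size at most $t^{1/10}$, starting at time $s$, and let $\beta$ denote the value at $s$. By (P3), uniformly for $r$ in the window,
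$$\int_s^r\big|N_w(r,r')-\beta\,\partial_{r'}C_w(r,r')\big|\,dr'\lesssim t^{-1/10}. \tag{10}$$
The same holds with $w$ replaced by 1. For clones that split at $s_0$, the function $Q$ varies by $\lesssim t^{-1/10}$ on the window.

### E. Close tracking needs a gain above one

Take a window $[q,q']$ of size $\tau_1$, with times $[s,s']$. Put
$$\Delta=q'-q,\qquad f=\frac{L_{q'}-L_q}{\sqrt\Delta},\qquad \xi=g[f],\qquad K(r)=\mathbb E[\sigma(r)f].$$
Then $K$ vanishes up to time $s$, and $\xi$ is independent of everything known at $s$.

We first compare $f$ with $\xi$. We have $\rho(q),\rho(q')\lesssim1/t$, so $\|f\|=\|\xi\|=1+\mathrm{neg}$. Note that $g[L_q]$ is the value of $B$ at $\mathbb EL_q^2$, which is within $\rho(q)$ of $q$. Throughout $\mathcal I$, the coefficient $\Phi_{xx}$ in Eq. (1) differs from $u$ by $O(t^{-1/4})$ in $L^2$.

Integrating $dY$ over the window and replacing $Y$ by $L$ therefore gives $\|f-u\xi\|^2\lesssim1/\tau_1$. Hence
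$$f=w\xi+\mathrm{err},\qquad \|\mathrm{err}\|^2\lesssim\tau_1^{-1},\qquad \mathbb E[\mathrm{err}^2/w]\lesssim\tau_1^{-1/2}. \tag{11}$$
Since $w$ and $\xi$ are independent, it follows that $\|w\|=1+\mathrm{neg}$.

**The signal is not small.** Let $\kappa=K(r_*)$ be the value of largest modulus on $[s,s']$. Take $S[K]$ over this interval. Integration by parts gives $\mathbb E[f\xi]=\mathbb E[fS[K]]$, and the martingale property gives $\mathbb E[u\xi S[K]]=0$. So
$$\mathbb Eu+\mathrm{neg}=\mathbb E\big[(f-u\xi)S[K]\big]\le\|f-u\xi\|\cdot2\beta(s')\,|\kappa|\sqrt{s'-s}\ \lesssim\ \beta(s')|\kappa| .$$
As $\beta\le t^{o(1)}$ and $|\kappa|\le\|f\|$, both $|\kappa|$ and $\beta$ are substantial.

**Correlations with a long average vary slowly.** Let $I$ be a window of size $\tau\le t^{1/10}$, and fix a time $\tilde r$ in it. Consider $r\mapsto\langle\sigma(r),\sigma(\tilde r)\rangle_w$ on $I$.

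For $r<\tilde r$, Eq. (10) and $N_w\ge0$ show that this function is nondecreasing up to a negligible total error. For $r>\tilde r$, apply (P3) with weight $w\sigma(\tilde r)$, known at $\tilde r$. This bounds the total variation by $\lesssim\sqrt\tau$, uniformly in $\tilde r$.

Averaging over $\tilde r$, we find that on a random subwindow of size $\tau'$,
$$\text{the oscillation of }\langle\sigma(r),\bar\sigma_I\rangle_w\ \text{ is }\lesssim\tau'/\sqrt\tau. \tag{12}$$
The same holds with $w$ replaced by 1.

**An identity for the dissipation.** For a test function $\chi$, split $d\sigma$ into its martingale and drift parts. This gives
$$\Big\|\int_s^{s'}\chi\,d\sigma\Big\|\le2\big(1+\sqrt{s'-s}\big)\|\chi\|_{L^2}.$$
By duality, $K$ has a square-integrable derivative, with $\int|K'|\lesssim\tau_1$. Define
$$\psi=\int_s^{r_*}K'(r)\sigma(r)\,dr,\qquad\text{so that}\qquad \mathbb E[\psi f]=\int_s^{r_*}K'K=\frac{\kappa^2}2 .$$

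Insert Eq. (10) into Eq. (6) and integrate by parts in $r'$. Up to an error $\lesssim t^{-1/10}$,
$$\mathbb E[w\sigma(r)\xi]=\beta K(r)\,\mathbb Ew-\beta\int_s^rC_w(r,r')K'(r')\,dr'.$$
Multiplying by $K'(r)$ and integrating gives
$$\langle\psi,\xi\rangle_w=\tfrac\beta2\left(\kappa^2\,\mathbb Ew-\|\psi\|_w^2\right)+\mathrm{neg}.$$
On the other hand, Eq. (11) gives $\langle\psi,\xi\rangle_w=\kappa^2/2+\mathrm{neg}\cdot\|\psi\|_w$. Comparing the two first shows that $\|\psi\|_w\lesssim1$, and then that
$$\langle\psi,\xi\rangle_w=\tfrac12\kappa^2+\mathrm{neg},\qquad \beta\|\psi\|_w^2=(\beta\,\mathbb Ew-1)\kappa^2+\mathrm{neg}. \tag{13}$$

**A lower bound on $\|\psi\|_w$.** Let our window lie inside a window $I$ of size $\tau_2$. By Eq. (12) and $\tau_1^2/\sqrt{\tau_2}=\tau_1^{-1/2}$,
$$\langle\psi,\bar\sigma_I\rangle_w=\kappa\langle\sigma(s),\bar\sigma_I\rangle_w+\mathrm{neg}.$$
The vectors $f$ of disjoint windows are orthogonal, so Bessel's inequality gives $\mathbb E[\bar\sigma_If]^2\lesssim\tau_1/\tau_2$. By Eq. (11), $\langle\bar\sigma_I,\xi\rangle_w$ is therefore negligible.

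Now use $\|\psi\|_w^2\ge2\langle\psi,v\rangle_w-\|v\|_w^2$ with $v=\kappa\bar\sigma_I+\kappa^2\xi/(2\,\mathbb Ew)$. This gives
$$\|\psi\|_w^2\ge\kappa^2\left(2\langle\sigma(s),\bar\sigma_I\rangle_w-\|\bar\sigma_I\|_w^2\right)+\frac{\kappa^4}{4\,\mathbb Ew}-\mathrm{neg}.$$
Substitute into Eq. (13) and divide by $\kappa^2$:
$$\beta\left(\mathbb Ew-2\langle\sigma(s),\bar\sigma_I\rangle_w+\|\bar\sigma_I\|_w^2\right)\ge1+\frac{\beta\kappa^2}{4\,\mathbb Ew}-\mathrm{neg}.$$
Finally average over $q\in I$, which turns $\sigma(s)$ into $\bar\sigma_I$. We obtain
$$G(I):=\beta\left(\mathbb Ew-\|\bar\sigma_I\|_w^2\right)\ \ge\ 1+\zeta_I-\mathrm{neg},\qquad \zeta_I\ \text{substantial}. \tag{14}$$

We call $G(I)$ the gain, because it measures the total response. Indeed, suppose $r$ lies in the window that follows $I$ and has the same size. Then Eq. (10) and $N_w\ge0$ give
$$\int_{\text{start of }I}^{r}N_w(r,r')\,dr'\ \ge\ \beta\left(\mathbb Ew-\langle\sigma(r),\bar\sigma_I\rangle_w\right)-\mathrm{neg}. \tag{15}$$
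This holds for any window size up to $t^{1/10}$.

### F. A gain above one is unstable

Equation (14) is only an average over times. We first show that it forces the window means to agree. We then use this to bound the response at every time.

**The window means agree.** Take clones that split at $s_0$, and a window $W$ of size $\tau_3$. Let $\mathcal D(r)\ge0$ be the average of $D(r,r_q)$ over $q\in W$. Let $D_W$ be the average of $\mathcal D(r_q)$ over $q\in W$.

Write $\sigma^-$ and $g^-$ for the averages over $W$ of $(\sigma^1-\sigma^2)/2$ and $(g^1-g^2)/2$. Each has variance $D_W/2$. The covariance of $g^-$ with $g^1(r)$ is $\mathcal D(r)/2$. This vanishes for $r\le s_0$, so $g^-$ is independent of $w$.

By exchangeability and Cauchy-Schwarz,
$$\mathbb E[w\,\bar\sigma^1_W\,g^-]=\mathbb E[w\,\sigma^-g^-]\le\|w\|\,D_W/2 .$$
Applying Eq. (6) to the left side,
$$\operatorname*{mean}_{q\in W}\int_{s_0}^{r_q}N_w(r_q,r')\,\mathcal D(r')\,dr'\ \le\ \|w\|\,D_W. \tag{16}$$

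Divide $W$ into windows $I$ of size $\tau_2$. The integrand in Eq. (16) is nonnegative. So for $q\in I$ we may keep only those $r'$ that lie in $I$ or its predecessor $I_-$.

On these two windows, $\mathcal D$ differs negligibly from its mean $\mathcal D_I$ over $I$. This follows from Eq. (12) and the slow variation of $Q$. By Eq. (15), the retained mass of $N_w$, averaged over $q\in I$, is at least
$$\beta\left(\mathbb Ew-\langle\bar\sigma_I,\bar\sigma_{I_-}\rangle_w\right)-\mathrm{neg}\ \ge\ \tfrac12\big(G(I)+G(I_-)\big)-\mathrm{neg}\ \ge\ 1+\tfrac12\zeta_I-\mathrm{neg}.$$

Since $\|w\|=1+\mathrm{neg}$, Eq. (16) now says that the mean of $\zeta_I\mathcal D_I$ is negligible. As $\zeta_I$ is substantial and $0\le\mathcal D_I\le2$, the mean $D_W$ of $\mathcal D_I$ is negligible too.

Take $m=\lfloor t^c\rfloor$ consecutive windows $W_1,\dots,W_m$ of size $\tau_3$, with means $\bar\sigma_1,\dots,\bar\sigma_m$. For small enough $c>0$, their total size is at most $t^{1/10}$, and a union bound makes $\max_iD_{W_i}$ negligible. The kernel $D$ is positive semidefinite and $Q$ is constant up to a negligible error. Since $C=D+Q$, we get
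$$\max_{i,j}\|\bar\sigma_i-\bar\sigma_j\|=\mathrm{neg}. \tag{17}$$
By convexity of the norm, $G(W_1)$ also satisfies Eq. (14).

**The gain exceeds one at every time.** Let $r$ be any time in $W_i$, with $2\le i\le m-2$. By Eq. (10), $C_w$ is nondecreasing in its earlier argument, up to a negligible error. Together with Eq. (17), this gives
$$\langle\sigma(r),\bar\sigma_{i-1}\rangle_w=\langle\sigma(r),\bar\sigma_{i+2}\rangle_w+\mathrm{neg}\le\langle\bar\sigma_{i+1},\bar\sigma_{i+2}\rangle_w+\mathrm{neg}=\|\bar\sigma_1\|_w^2+\mathrm{neg}.$$
These errors are uniform in $r$ and $i$. So by Eqs. (14) and (15), for all large $t$ we can place the windows so that
$$\int_{\text{start of }W_{i-1}}^{r}N_w(r,r')\,dr'\ \ge\ \Gamma:=(1+t^{-c/2})\|w\| \tag{18}$$
for all such $i$ and all times $r\in W_i$.

**Noise is amplified without limit.** Let $v_0=S[1]$, integrated over $W_1\cup\dots\cup W_m$. Define
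$$v_{j+1}=w\,g[v_j],\qquad K_j(r)=\mathbb E[\sigma(r)v_j].$$
By induction, $K_j$ vanishes up to time $s_0$, so $g[v_j]$ is independent of $w$. Hence
$$|K_j(r)|\le\|v_j\|\le\|w\|^j\,\|v_0\|\le2b\sqrt t\,\|w\|^j. \tag{19}$$

On the other hand, $K_0(r)$ is the integral of $N_1(r,\cdot)$ from the start of $W_1$, and $N_1\ge N_w/\|w\|_\infty$. So $K_0\ge0$, and $K_0\ge\Gamma/\|w\|_\infty$ on $W_2,\dots,W_{m-2}$. By Eq. (6),
$$K_{j+1}(r)=\int_{s_0}^rN_w(r,r')K_j(r')\,dr'.$$
Induction with Eq. (18) gives $K_j\ge0$, and $K_j\ge\Gamma^{j+1}/\|w\|_\infty$ on $W_{j+2},\dots,W_{m-2}$.

Take $j=m-4$ and compare with Eq. (19). This yields $(1+t^{-c/2})^{m-4}\le t^{1/2+o(1)}$, which is false because $m=\lfloor t^c\rfloor$. The contradiction proves Theorem 2.

## V. Discussion

At large degree, annealing is not as good as corrected cavity equations of the same cost. It loses by a power of the run time, and tuning the schedule cannot repair this. The equations that win need no training. We do not claim that they are what the network of Ref. [5] learns.

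The result has limits. The degree tends to infinity before the run time does, so we prove nothing about the 3-regular, Barabási-Albert or Watts-Strogatz benchmarks of Ref. [5]. Schedules must be nondecreasing and bounded on the natural scale, in which the critical temperature is of order one. The bound itself does not depend on $\beta_{\max}$. We count attempted flips, and we rely on the recent full-support theorem of Ref. [10].

We have not computed $\alpha$ or $t_0$. Simulations of the infinite-range model suggest that annealing converges far more slowly than our bound requires [17]. Finding its true rate, and reaching small degrees, remain open.

## Appendix A: The large-degree limit

We use the dynamic cavity method of Ref. [18]. Work on the tree with $J=+1$, and put $\epsilon=d^{-1/2}$. Constants here may depend on $t$ and $\beta_{\max}$.

Give each node two Poisson clocks of rate one, with uniform marks. At an up ring, the spin is set to $+1$ if the mark is below $a(-\beta h)$. At a down ring, it is set to $-1$ if the mark is below $a(\beta h)$. All spins are then increasing in the initial spins and the up rings, and decreasing in the down rings.

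**Driven branches.** A branch is a rooted tree in which each node has $d-1$ children. Drive it by adding $\epsilon y(r)$ to the root's field, where $y$ is a $\pm1$ path. For the undriven root, $\mathbb E\sigma(r)=0$, and its covariance $C_d$ is nonnegative by Harris's inequality.

By Girsanov's formula, the driven law has density $1+O(\epsilon)$ in $L^2$ with respect to the undriven law. More precisely, the density is $1+\epsilon S[y]+o(\epsilon)$, uniformly in $y$. For the Metropolis rule, this expansion needs $\mathbb P(|h(r)|\le\epsilon)\to0$, which we check below. So the driven root has mean
$$\epsilon\int_0^rR_d(r,r')y(r')\,dr'+o(\epsilon),\qquad R_d(r,r')\,dr'=\mathbb E[\sigma(r)\,dS(r')],$$
with $|R_d|\le4\beta_{\max}$.

The functions $C_d(r,r')$ and $\int_0^{r'}R_d(r,\cdot)$ are equicontinuous. Pass to a subsequence along which they converge uniformly and $\beta_d$ converges almost everywhere. The limits define $C\ge0$ and a bounded kernel $R$. Monotonicity in the drive gives $R\ge0$.

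**One node.** Consider a node attached to $d$ or $d-1$ branches. Condition on its initial spin and its $k$ rings, so that at most $2^k$ paths $y$ are possible.

By induction over the rings, the node follows $y$ exactly when the branches, each driven by $y$, produce fields that make it follow $y$. For fixed $y$ these branches are independent and identically distributed. By the central limit theorem, their total field converges at any finite set of times to $g+\int Ry$, where $g$ has covariance $C$.

Summing over $y$ gives Eq. (5). Since $\mathbb E2^k<\infty$, the same sum bounds the moments of $h$. It also shows that $\mathbb P(|h(r)|\le\epsilon)\to0$, using only that the driven means are $O(\epsilon)$. The case of $d-1$ branches shows that $\sigma$ has covariance $C$.

**Energy.** Join the roots $i,j$ of two independent branches. The new law has density $1+\epsilon(S_i[\sigma_j]+S_j[\sigma_i])+o(\epsilon)$. Hence
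$$\tfrac12\sqrt d\;\mathbb E[\sigma_i(r)\sigma_j(r)]\to\int_0^rR(r,r')C(r,r')\,dr'.$$
The left side also equals $\frac12\mathbb E[\sigma h]$, which tends to $\frac12\mathbb E[\sigma g]+\frac12\int RC$. So the limit is $\mathbb E[\sigma(r)g(r)]$, and it lies in $[0,1]$. A flip changes $-H/\sqrt d$ by $-2\sigma h$, which gives the formula for $e'$. This proves (P1).

**Density of the field.** Write $g(\cdot)=C(\cdot,r)g(r)+g^\perp(\cdot)$, and fix $g^\perp$, the initial spin and the rings. Since $C,R\ge0$, the difference $h(r)-g(r)$ is nondecreasing in the standard Gaussian $g(r)$. So $h(r)$ increases at least as fast as $g(r)$. This proves (P2).

**Clones.** Run two copies that share their initial spins and all rings before $s$, and are independent afterwards. The argument for one node applies to pairs of paths, and gives the pair in (P4). The kernel $D$ is the limit of expected covariances conditional on the shared randomness. These are nonnegative by Harris's inequality.

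## Appendix B: Entropy production

Work on the finite graph, and condition on its whole history up to time $s$. Consider two configurations that differ only at node $i$. Let $j_+$ and $j_-$ be the probability fluxes between them, out of the one with $\sigma_i=+1$ and the one with $\sigma_i=-1$. Write $\Sigma$ for the sum over such pairs, averaged over $i$ and over the history. Define
$$\theta=2\,\Sigma|j_+-j_-|,\qquad \pi=\Sigma(j_+-j_-)\log(j_+/j_-).$$

The total flip rate per node is at most one, and $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$. So Cauchy-Schwarz gives $\theta^2\le2\pi$.

By detailed balance, $\pi$ is the rate of change of the conditional entropy per node, plus $\beta$ times the rate of change of the score. The entropy per node lies in $[0,\log2]$. The limiting score lies in $[0,1]$, and $\beta$ is nondecreasing. Integrating by parts, $\int\pi$ is at most $\log2+b$ in the limit. Let $\theta_s$ be a weak $L^2$ limit of $\theta$ as $n\to\infty$ and then $d\to\infty$. Then $\int\theta_s^2\le2(1+b)$.

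The conditional mean of $\sigma_i$ changes at rate $2\sum(j_--j_+)$. Multiplying by a weight that depends on the history gives the first bound in (P3). Taking as weight the conditional mean of $\sigma_i(r')$ gives the bound on $\partial_rQ$ in (P4).

For the second bound in (P3), take the fluxes at time $r'$. Let $F_\pm\in[-1,1]$ be the expected value of $\sigma_i(r)$ when started from the two configurations. Put $c_\pm=-(\log a)'(\pm\beta h_i)$, with the value 1 at the Metropolis kink. Then $c_\pm\ge0$, and detailed balance gives $c_++c_-=2$.

The pair contributes $2j_-F_+-2j_+F_-$ to $\partial_{r'}C$. It contributes $\beta(F_+-F_-)(c_+j_++c_-j_-)$ to $N$. Its contribution to $\beta\,\partial_{r'}C-N$ is therefore
$$\beta\,(c_+F_++c_-F_-)(j_--j_+),$$
which is at most $2\beta|j_+-j_-|$ in modulus. Multiplying by the weight and summing gives the bound.

It remains to pass these inequalities, integrated in time, to the limit. For weights that are continuous functions of $(\sigma,h)$ at finitely many times, this follows from Appendix A. The integral of $dS$ is bounded in $L^2$ and converges in law, because by (P2) the kink is met with probability zero wherever $\beta>0$. General bounded weights follow by approximation.
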